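\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ord}{\mathscr{O}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\rmf}{\mathrm{f}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
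\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Supersingular reductions: a short proof]{A short proof of the joint
equidistribution\\ of supersingular reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aka, Luethi, Michel and Wieser that
the reductions of CM elliptic curves at several inert primes are jointly
equidistributed when two fixed primes split in the CM field. We also prove
their general theorem on diagonal torus orbits. Apart from Duke's theorem for
one factor, only textbook results are used. In particular, we use neither the
joinings theorem of Einsiedler and Lindenstrauss, nor entropy theory, nor
Ratner's measure classification. The main step is a count of $q$-adic digits.
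\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Reducing CM elliptic curves at several primes}
Let $\ord$ be an order of discriminant $D<0$ in $\bK=\Q(\sqrt D)$, and let
$\Ell^{\mathrm{cm}}_\ord$ be the set of complex elliptic curves with
endomorphism ring $\ord$, up to isomorphism. It is a finite subset of the
modular curve $\Ell_\infty=\SL_2(\Z)\backslash\mathbb H$, which carries the
hyperbolic probability measure $\nu_\infty$.

For a prime $p$, let $\Ell^{\mathrm{ss}}_p$ be the finite set of supersingular
curves over $\overline{\mathbb F}_p$ up to isomorphism, and let $\nu_p$ be the
probability measure on it with weights proportional to $|\Aut(E)|^{-1}$. Fix
an embedding $\overline\Q\hookrightarrow\overline\Q_p$. If $p$ is inert in
$\bK$, the curves in $\Ell^{\mathrm{cm}}_\ord$ have potentially good,
supersingular reduction at the corresponding place. Inert primes
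$p_1,\dots,p_s$ therefore give a map
\[
\red_{\mathbf p}:\Ell^{\mathrm{cm}}_\ord\longrightarrow
\Ell_\infty\times\prod_{i=1}^s\Ell^{\mathrm{ss}}_{p_i}.
\]
Our aim is a simple proof of the following result of Aka, Luethi, Michel and
Wieser \cite{ALMW}, who state it for odd primes.

\begin{theorem}[Simultaneous reduction]\label{thm:elliptic}
Let $p_1,\dots,p_s,q_1,q_2$ be distinct primes. Let $D\to-\infty$ through
discriminants of orders $\ord\subset\bK$ for which
\begin{enumerate}
\item each $p_i$ is inert in $\bK$ and does not divide $D$, and
\item $q_1$ and $q_2$ split in $\bK$.
\end{enumerate}
Then the image under $\red_{\mathbf p}$ of the uniform probability measure on
$\Ell^{\mathrm{cm}}_\ord$ converges to
$\nu_\infty\otimes\nu_{p_1}\otimes\dots\otimes\nu_{p_s}$. In particular, for
$|D|$ large, every tuple in $\prod_i\Ell^{\mathrm{ss}}_{p_i}$ lifts to a single
curve in $\Ell^{\mathrm{cm}}_\ord$.
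\end{theorem}

\begin{remark}
Equidistribution in the factor $\Ell_\infty$ is due to Duke \cite{Duke}, and
in one supersingular factor to Michel \cite{Michel}. For a fixed field and
conductors that are powers of a fixed prime, joint results were obtained from
Ratner's theorems by Vatsal and Cornut \cite{Vatsal,Cornut}.
\end{remark}

\subsection{Diagonal toral packets}
Let $\bB_0,\dots,\bB_s$ be pairwise non-isomorphic quaternion algebras over
$\Q$. Put
\[
\bG_i=\mathbf{PB}_i^\times,\qquad \bG=\prod_{i=0}^s\bG_i,\qquad
[\bG]=\bG(\Q)\backslash\bG(\Aa),
\]
and let $\bG(\Aa)^+$ be the image in $\bG(\Aa)$ of the norm one group
$\prod_i\bB_i^1(\Aa)$. A tuple $\iota=(\iota_i)_i$ of embeddings of a quadratic
field $\bK$ into the $\bB_i(\Q)$ maps the torus
$\bT_\bK=\mathrm{Res}_{\bK/\Q}\mathbb G_m/\mathbb G_m$ diagonally into $\bG$.
For $g\in\bG(\Aa)$, let $\mu_{\iota,g}$ be the image of the Haar probability
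measure of $[\bT_\bK]=\bT_\bK(\Q)\backslash\bT_\bK(\Aa)$ under
$t\mapsto[\iota(t)g]$.

The discriminant of the $i$-th projection of this packet
\cite[\S4]{ELMV} is, up to bounded factors,
\begin{equation}\label{eq:disc}
\disc_i(\iota,g)=\prod_{\ell\le\infty}
\|g_{i,\ell}^{-1}\,\iota_i(z)\,g_{i,\ell}\|_\ell^2 .
\end{equation}
Here $z\in\bK^\times$ has trace zero, $\|\cdot\|_\infty$ is a fixed norm on
$\bB_i(\R)$, and the norms at the primes $\ell$ are those defined by a fixed
maximal order of $\bB_i(\Q)$. Theorem~\ref{thm:elliptic} follows from the next
statement, which contains \cite[Thm.~1.8]{ALMW}.

\begin{theorem}[Diagonal torus orbits]\label{thm:packets}
Let $q_1\ne q_2$ be primes which split in each of the quadratic fields
$\bK_n$, $n\geq1$. Let $\iota_n$ be tuples of embeddings of $\bK_n$ as above,
let $g_n\in\bG(\Aa)$, and suppose that $\min_i\disc_i(\iota_n,g_n)\to\infty$.
\begin{enumerate}
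\item Every weak$^*$ limit of the measures $\mu_{\iota_n,g_n}$ is a
$\bG(\Aa)^+$-invariant probability measure.
\item Let $K_\rmf=\prod_iK_{\rmf,i}$, where $K_{\rmf,i}<\bG_i(\Aa_\rmf)$ is a
compact open subgroup which the reduced norm maps onto
$\widehat\Z^\times/(\widehat\Z^\times)^2$. Then the images of
$\mu_{\iota_n,g_n}$ on $[\bG]/K_\rmf$ converge to the Haar probability measure.
\end{enumerate}
\end{theorem}

\begin{remark}
For two factors there is an analytic approach which needs no fixed split
primes. Blomer and Brumley \cite{BB} developed it under GRH. Blomer, Brumley
and Radziwi\l\l\ \cite{BBR} treat maximal imaginary quadratic orders assuming
only a small zero-free region for $L(s,\chi_D)$, which the zero-free half-plane
announced in \cite{QRH} would supply. Their proof combines mollification,
hybrid subconvexity and cases of functoriality, and it gives a rate. We keep
the splitting condition of \cite{ALMW}, and we obtain no rate.
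\end{remark}

\subsection{The method}
For $s=0$, Theorem~\ref{thm:packets} is Duke's theorem, which we quote as
\cite{ALMW} does. The issue is the passage to several factors. In \cite{ALMW}
this is done by the joinings theorem of Einsiedler and Lindenstrauss
\cite{EL}. For forms of $\SL_2$, the proof of that theorem goes through
leafwise measures, their product structure, an Abramov--Rokhlin formula and
the low entropy method, and it ends with the measure classification of Ratner
and Margulis--Tomanov \cite{RatnerS,MT}; see the survey \cite{Aka}.

We argue directly. In the main case, the split primes give a limit measure
invariant under diagonal elements $a$ at $q_1$ and $b$ at $q_2$. Let $\omega$
be an ergodic component for $b$ alone. If $u$ is a unipotent element at $q_1$
and both $x$ and $xu$ are $b$-generic for $\omega$, then $u$ preserves
$\omega$, because it commutes with $b$. If there were no such pairs, then
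magnifying by powers of $a$ would show that $\omega$ is concentrated on very
few small cells in the unipotent directions. This is impossible, since $\omega$
still projects to the Haar measure on one factor. So $\omega$ is invariant
under upper and lower unipotents. A computation with $2\times2$ matrices then
shows that $\omega$ is the product measure, as otherwise two of the algebras
would be isomorphic.

\begin{remark}
The use of generic points for an element that commutes with a unipotent group
goes back to Katok and Spatzier \cite{KS}. Kalinin and Spatzier \cite{KaS}
applied it to joinings for which the one-parameter subgroups are ergodic. What
we add is that no such hypothesis is needed here, because the count can be run
inside each ergodic component (Proposition~\ref{prop:count}). The count itself
is an elementary form of the principle that trivial leafwise measures force
zero entropy; cf.~\cite{LY,MT}.

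Section~\ref{sec:shear} adapts Ratner's shearing argument for joinings of
horocycle flows \cite{RatnerJ}, with the simplification that Einsiedler
\cite{Ein} exploits for $\SL_2$-invariant measures and with a time change as in
\cite{MT}. Shah \cite{Shah} proves a topological counterpart. That degenerating
tori yield unipotent invariance is an idea of Eskin, Mozes and Shah
\cite{EMS}, also used in \cite{EL}. The dictionary in Section~\ref{sec:CM} and
the use of the reduced norm in Section~\ref{sec:proof} are standard, and they
are in substance those of \cite{ALMW}.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:background} fixes notation and states the dynamical results
we quote. In Section~\ref{sec:CM} we deduce Theorem~\ref{thm:elliptic} from
Theorem~\ref{thm:packets}. Sections~\ref{sec:count} and~\ref{sec:shear} are the
core of the paper and prove a disjointness statement,
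Theorem~\ref{thm:disjoint}. In Section~\ref{sec:proof} we apply it to toral
packets.

\section{Notation and background}\label{sec:background}

\subsection{Norm one groups}
Let $X_i=\bB_i^1(\Q)\backslash\bB_i^1(\Aa)$, with Haar probability measure
$m_i$. Put
\[
L=\prod_i\bB^1_i(\Aa),\qquad\Gamma=\prod_i\bB^1_i(\Q),\qquad
X=\Gamma\backslash L,\qquad m=\bigotimes_i m_i.
\]
For $I\subset\{0,\dots,s\}$ we write $(X_I,m_I)$ for the subproduct. Groups act
on points and on measures from the right.

Let $q$ be a prime at which all the $\bB_i$ split, and write
$L=L_q\times L^q$ for the parts at $q$ and away from $q$. By
\emph{coordinates} at $q$ we mean a choice of isomorphisms
$\bB_i(\Q_q)\simeq\Mat_2(\Q_q)$. They identify $L_q$ with $\SL_2(V)$, where $V$
is the ring $\Q_q^{s+1}$ with the maximum norm $|\cdot|$. We embed $\Q_q$
diagonally in $V$. For $v\in V$ and $\alpha\in\Q_q^\times$ put
\[
u(v)=\begin{pmatrix}1&v\\0&1\end{pmatrix},\qquad
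u^-(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix},\qquad
a(\alpha)=\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix}.
\]
Thus $H=\SL_2(\Q_q)$ and $U=u(\Q_q)$ are diagonally embedded in $L_q$.

\begin{definition}
A subgroup of $L_q$ is \emph{hyperbolic} if in some coordinates it is
$a(\alpha)^\Z$ with $0<|\alpha|<1$. It is a \emph{unipotent line} if in some
coordinates it is $u(\Q_qv)$ with $v\ne0$. In both cases we call it
\emph{elementary}. Its \emph{support} is the set of $i$ for which its $i$-th
projection is non-trivial.
\end{definition}

\subsection{Mixing}\label{sec:mixing}
The Howe--Moore theorem \cite{HM} says that an ergodic probability preserving
action of $\SL_2(\Q_q)$ is mixing. In particular, an $H$-ergodic measure on $X$
is $U$-ergodic. By strong approximation \cite[Ch.~28]{Voight}, the group
$\bB_i^1(\Q_q)$ acts ergodically on $X_i$. Hence an elementary subgroup is
mixing, and so ergodic, on $(X_I,m_I)$ for every subset $I$ of its support.

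\subsection{Ergodic components}\label{sec:components}
For an elementary subgroup $A$, let $A^{(k)}$ be
$\{a(\alpha)^j:0\le j<k\}$ or $u(q^{-k}\Z_qv)$, according to its type, with the
uniform probability measure. We set
\[
\omega^A_x=\lim_{k\to\infty}\int_{A^{(k)}}\delta_{xh}\,dh
\]
whenever this weak$^*$ limit exists and is a probability measure. Let $\mu$ be
an $A$-invariant probability measure. The pointwise ergodic theorem holds for
these averages; in the unipotent case it is the convergence theorem for
decreasing martingales. Thus $\omega_x^A$ is defined almost everywhere and
$\mu=\int\omega^A_x\,d\mu(x)$ is the ergodic decomposition. Almost every
component $\omega$ satisfies $\omega^A_y=\omega$ for $\omega$-almost every $y$.
See \cite{EW} for this material.

If $g\in L$ centralizes $A$, then by definition
\begin{equation}\label{eq:equivariant}
\omega^A_{xg}=\omega^A_x\,g\qquad\text{whenever $\omega_x^A$ is defined.}
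\end{equation}
This also holds for $A=U$ and $g=a(\alpha)u(v)$, since conjugation by such a
$g$ only shifts the index $k$.

For a compact set $C\subset L_q$, the probability measures fixed by some
element of $C$ form a closed set. This gives the measurability in $x$ of the
stabilizers considered below.

\subsection{One factor}
We use Duke's theorem in the following standard form, which combines work of
many authors; see \cite[Thm.~4.6]{ELMV} and the references given there.

\begin{theorem}[Duke's theorem]\label{thm:duke}
Let $s=0$. If $\disc_0(\iota_n,g_n)\to\infty$, then every weak$^*$ limit of the
measures $\mu_{\iota_n,g_n}$ is a $\bG(\Aa)^+$-invariant probability measure.
\end{theorem}

\section{CM elliptic curves as a toral packet}\label{sec:CM}

In this section we prove Theorem~\ref{thm:elliptic} from
Theorem~\ref{thm:packets}. Put $E=\Cc/\ord$. It suffices to show that every
sequence of discriminants has a subsequence along which the conclusion holds.
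We may therefore assume that, for $1\le i\le s$, the reduction of $E$ at $p_i$
is a fixed curve $E_i$.

\subsection{The target}
Let $\mcO_0=\Mat_2(\Z)$ and $\mcO_i=\End(E_i)$ for $i\geq1$, and let
$\bB_i=\mcO_i\otimes\Q$. For $i\geq1$ we recall Deuring's correspondence
\cite[Ch.~42]{Voight}. The algebra $\bB_i$ is ramified exactly at $p_i$ and
$\infty$, and $\mcO_i$ is a maximal order. The map $I\mapsto E_i/E_i[I]$ is a
bijection from the classes of left ideals $I\subset\mcO_i$ onto
$\Ell^{\mathrm{ss}}_{p_i}$, and $\End(E_i/E_i[I])$ is isomorphic to the right
order of $I$.

Let $K_{\rmf,i}$ be the image of $\widehat\mcO_i^\times$ in $\bG_i(\Aa_\rmf)$.
It satisfies the hypothesis of Theorem~\ref{thm:packets}(2), since
$\Nr(\widehat\mcO_i^\times)=\widehat\Z^\times$ for a maximal order. Writing
$\widehat I=\widehat\mcO_ih^{-1}$, we obtain
\[
\Ell^{\mathrm{ss}}_{p_i}\simeq[\bG_i]/\bG_i(\R)K_{\rmf,i}\qquad(i\geq1).
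\]
The Haar mass of the class of $h$ is inversely proportional to
$|\bG_i(\Q)\cap hK_{\rmf,i}h^{-1}|=\frac12|\Aut(E_i/E_i[I])|$. So the Haar
measure corresponds to $\nu_{p_i}$.

For $i=0$ we identify $\R^2$ with $\Cc$ and attach to
$h\in\mathrm{GL}_2(\Aa)$ the lattice
$h_\infty^{-1}(\Q^2\cap h_\rmf\widehat\Z^2)$. This gives the usual
identification
$\Ell_\infty\simeq[\PGL_2]/\mathrm{PSO}_2(\R)K_{\rmf,0}$, under which the Haar
measure corresponds to $\nu_\infty$.

\subsection{The packet}
For $i\geq1$, reduction of endomorphisms gives an embedding
$\iota_i:\ord\to\mcO_i$. A choice of isomorphism $\ord\simeq\Z^2$ gives the
regular representation $\iota_0:\ord\to\mcO_0$, and it extends to an
$\R$-linear map $\theta:\Cc\to\R^2$. Let $g\in\bG(\Aa)$ have component
$\theta$ in $\bG_0(\R)$ and all other components trivial.

The set $\Ell^{\mathrm{cm}}_\ord$ is parametrized by $\Pic(\ord)$ through
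$\mfa\mapsto\Cc/\mfa^{-1}$. Represent a class by an invertible ideal
$\mfa\subset\ord$ of norm prime to $p_1\cdots p_s$, and write
$\widehat\mfa=t^{-1}\widehat\ord$ for a finite idele $t$ of $\bK$. The lattice
attached to $\iota_0(t)\theta$ is $\mfa^{-1}$. For $i\geq1$, reduction is an
$\ord$-equivariant bijection on torsion of order prime to $p_i$. Hence
$\Cc/\mfa^{-1}=E/E[\mfa]$ reduces to $E_i/E_i[\mcO_i\iota_i(\mfa)]$, which is
the class of $\iota_i(t)$. Altogether,
\[
\red_{\mathbf p}(\Cc/\mfa^{-1})=[\iota(t)g].
\]
Since $\iota_i(\ord)\subset\mcO_i$, the right-hand side, as a function of
$t\in[\bT_\bK]$, factors through the finite quotient group $\Pic(\ord)$. So the
measure in Theorem~\ref{thm:elliptic} is the image of $\mu_{\iota,g}$.

\subsection{The discriminant}
Take $z=\sqrt D$ in \eqref{eq:disc}, and let $d$ be the largest integer with
$\iota_i(z)\in d\mcO_i$. We claim that $z/d\in\ord$. This is clear for $i=0$.
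For $i\geq1$, taking norms gives $d^2\mid D$, so $p_i\nmid d$. As $\iota_i(z)$
kills $E_i[d]$, the endomorphism $z$ kills $E[d]$, and the claim follows.
Therefore $d\le2$, and the finite places contribute $d^{-2}\geq1/4$ to
\eqref{eq:disc}. The real place contributes $\gg|D|$, because every conjugate
of $\iota_i(z)$ has reduced norm $|D|$. Thus Theorem~\ref{thm:packets}(2)
applies and gives Theorem~\ref{thm:elliptic}.\qed

\section{Invariance under unipotent lines}\label{sec:count}

In this section and the next, $s\geq1$, and $q_1\neq q_2$ are primes at which
all the $\bB_i$ split. The notation of Section~\ref{sec:background} refers to
$q=q_1$.

\begin{definition}
A \emph{coupling} is a probability measure on $X$ whose projection to every
proper subproduct $X_I$ is $m_I$. It is \emph{trivial} if it equals $m$.
\end{definition}

\begin{theorem}[Disjointness]\label{thm:disjoint}
Let $A_1<L_{q_1}$ and $A_2<L_{q_2}$ be elementary subgroups. Every
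$A_1A_2$-invariant coupling is trivial.
\end{theorem}

The proof is completed in \S\ref{sec:endproof}.

\subsection{First properties of couplings}
Suppose that a coupling is invariant under a closed group containing an
elementary subgroup of full support. Then \emph{almost all of its ergodic
components are couplings}. Indeed, by \S\ref{sec:mixing} each $m_I$ is ergodic
for this group, and hence extreme among the invariant measures.

We also note that \emph{an unbounded closed subgroup $W<V$ contains a line}.
Indeed, $W$ is a $\Z_q$-module. Choose $w_n\in W$ and scalars $\lambda_n$ with
$|\lambda_n|=|w_n|\to\infty$ such that $w_n/\lambda_n$ converges, say to $v$.
Then $v\neq0$ and $tv=\lim(t/\lambda_n)w_n\in W$ for all $t\in\Q_q$.

\begin{lemma}\label{lem:support}
Let $\nu$ be a non-trivial coupling. Every unipotent line preserving $\nu$, at
$q_1$ or at $q_2$, has full support. Consequently the group
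$\{v\in V:v_0=0,\ \nu u(v)=\nu\}$ is bounded.
\end{lemma}

\begin{proof}
Suppose that a line $A$ with proper support $I$ preserves $\nu$. Let
$f\in C_c(X_I)$ and $f'\in C_c(X_{I^c})$. The integral $\int f\otimes f'\,d\nu$
does not change when $f$ is replaced by its average over $A^{(k)}$. These
averages tend to $\int f\,dm_I$ in $L^1(m_I)$. As $\nu$ projects to $m_I$ and
to $m_{I^c}$, we get $\nu=m_I\otimes m_{I^c}=m$, a contradiction.
\end{proof}

\subsection{Counting digits}
The following proposition is the main step.

\begin{proposition}\label{prop:count}
Let $a=a(\alpha)\in L_q$ with $0<|\alpha|<1$, and let $A_2<L_{q_2}$ be
elementary of full support. Let $\mu$ be a coupling which is invariant and
ergodic under $a^\Z A_2$. Then almost every $A_2$-ergodic component of $\mu$ is
invariant under some line $u(\Q_qv)$ and some line $u^-(\Q_qw)$, with
$v,w\neq0$.
\end{proposition}

\begin{proof}
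By symmetry we only need to find $v$. Write $\omega_x=\omega_x^{A_2}$ and
$Q=|\alpha|^{-2}\geq4$, and put
\[
r(x)=\sup\{|v|:\ v\in V,\ \omega_xu(v)=\omega_x\}\in[0,\infty].
\]
This function is $A_2$-invariant. From \eqref{eq:equivariant} and
$a^{-1}u(v)a=u(\alpha^{-2}v)$ we get $r(xa)=Qr(x)$. By Poincar\'e recurrence
and ergodicity, either $r=\infty$ almost everywhere, and we are done, or $r=0$
almost everywhere. Assume the latter.

\smallskip
\emph{Step 1: separation.}
Let $\eps=1/(8(s+1))$. By Lusin's theorem there is a compact set $Z\subset X$
with $\mu(Z)>1-\eps$ on which $x\mapsto\omega_x$ is defined and continuous and
on which $r=0$. Let $P<L$ be the group of elements whose component in $L_q$ is
lower triangular. It has arbitrarily small compact identity neighbourhoods $O$
with $a^{-1}Oa\subset O$. Put $S=\{v\in V:Q^{-1}<|v|\le1\}$. If $O$ is small
enough, then
\begin{equation}\label{eq:separation}
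x,y\in Z\ \text{ and }\ \omega_x=\omega_y
\quad\Longrightarrow\quad y\notin xO^{-1}u(S)O.
\end{equation}
Otherwise, compactness and continuity would give $x\in Z$ and $v\in S$ with
$\omega_{xu(v)}=\omega_x$. By \eqref{eq:equivariant} this contradicts $r(x)=0$.

Fix such an $O$. The \emph{box} $z\,u(\Z_q^{s+1})O$ is a neighbourhood of
$z\in X$, so finitely many boxes, say $R$, cover $Z$. Assign to every $x\in Z$
one of these boxes and one representation $x=z\,u(v)p$, with $v\in\Z_q^{s+1}$
and $p\in O$. Expand $v=\sum_{k\geq0}d_k(x)\alpha^{2k}$, where the digits
$d_k(x)$ lie in a fixed set of $Q^{s+1}$ representatives of
$(\Z_q/\alpha^2\Z_q)^{s+1}$.

Let $N\geq1$. Points with the same box and the same first $N$ digits lie in one
\emph{cell} $z\,u(v+\alpha^{2N}\Z_q^{s+1})O$. Let $O_0$ be the projection of
$O$ to $\bB_0^1(\Aa)$. In that group, $u(\Z_q)O_0$ is a disjoint union of $Q^N$
left translates of $u(\alpha^{2N}\Z_q)O_0$. Projecting to $X_0$, we see that
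\begin{equation}\label{eq:cell}
\text{every coupling gives every cell mass at most }CQ^{-N},
\end{equation}
where $C$ is the Haar measure of $u(\Z_q)O_0$.

\smallskip
\emph{Step 2: the count.}
Let $J(x)=\{0\le k<N:xa^k\notin Z\}$. Since $\mu$ is $a$-invariant,
$\int|J(x)|\,d\mu\le\eps N$. So the set $Y=\{x\in Z:|J(x)|\le2\eps N\}$ has
$\mu(Y)\geq\frac12-\eps>\frac14$. Hence there is an $A_2$-ergodic component
$\omega$ which is a coupling and for which
\[
\omega(Y_\omega)>\tfrac14,\qquad\text{where }
Y_\omega=\{x\in Y:\omega_x=\omega\}.
\]

We claim that the first $N$ digits of a point $x\in Y_\omega$ are determined by
its box, the set $J(x)$, and the digits $d_k(x)$ with $k\in J(x)$. Suppose that
$x=z\,u(v)p$ and $y=z\,u(v')p'$ in $Y_\omega$ share these data, and that their
digits first differ at $k<N$. Then $\alpha^{-2k}(v'-v)\in S$, and
\[
ya^k=xa^k\,(a^{-k}pa^k)^{-1}\,u\big(\alpha^{-2k}(v'-v)\big)\,(a^{-k}p'a^k)
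\in xa^k\,O^{-1}u(S)O.
\]
As $k\notin J(x)=J(y)$, both $xa^k$ and $ya^k$ lie in $Z$. Moreover
$\omega_{xa^k}=\omega a^k=\omega_{ya^k}$. This contradicts
\eqref{eq:separation} and proves the claim.

It follows that $Y_\omega$ is covered by at most
$R\cdot2^N\cdot Q^{2\eps(s+1)N}\le RQ^{3N/4}$ cells. By \eqref{eq:cell},
\[
\tfrac14<CR\,Q^{-N/4}.
\]
Since $C$ and $R$ do not depend on $N$, this is false for large $N$.
\end{proof}

\section{Couplings with unipotent invariance}\label{sec:shear}

\subsection{Shearing}\label{sec:setup}
Let $\nu$ be a non-trivial coupling which is invariant and ergodic under $U$,
and put $\eps=q^{-4}$. Choose a compact set $Z$ with $\nu(Z)>1-\eps$ on which
$\omega^U_x=\nu$. By \eqref{eq:equivariant},
\begin{equation}\label{eq:preserve}
\text{if $x$ and $x\,a(\alpha)u(v)$ both lie in $Z$, then $a(\alpha)u(v)$
preserves $\nu$.}
\end{equation}
By the pointwise ergodic theorem there are $T_0>0$ and a compact set $\Omega$
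with $\nu(\Omega)>\frac12$ and the following property. For $x\in\Omega$ and
$T\geq T_0$, the point $xu(t)$ lies in $Z$ for all $t$ in the ball $|t|\le T$
outside a subset of relative measure at most $\eps$.

For $g\in L$, let $g_{11},g_{12},g_{21},g_{22}\in V$ be the entries of its
component in $L_q$, and let $g^q$ be its component in $L^q$. Put
\[
\sigma_g(t)=(g_{11}-g_{22})t-g_{21}t^2,\qquad
\delta(g)=\max\big(|g_{11}-g_{22}|,\,|g_{21}|^{1/2}\big).
\]
Let $c,t\in\Q_q$ with $ct\neq-1$, and put $\tau=t/(1+ct)$. If
$y=x\,u^-(c)g$, then matrix multiplication gives
\begin{equation}\label{eq:shear}
yu(t)=xu(\tau)
\begin{pmatrix}(1+ct)^{-1}&0\\c&1+ct\end{pmatrix}
\begin{pmatrix}g_{11}-g_{21}t&g_{12}+\sigma_g(t)\\
g_{21}&g_{22}+g_{21}t\end{pmatrix}g^q .
\end{equation}

By a \emph{sequence of close pairs} we mean points $x_n\in\Omega$ and
$y_n=x_nu^-(c_n)g_n\in\Omega$ such that $c_n\to0$ in $\Q_q$, $g_n\to e$ in $L$,
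and $g_n$ is trivial in the $0$-th factor of $L_q$. If $\delta(g_n)|t_n|$ is
bounded, then $\sigma_{g_n}(t_n)$ is bounded and $(g_n)_{21}t_n\to0$. Along a
subsequence, the product of the last two factors in \eqref{eq:shear} then tends
to $u(v)$, where $v=\lim\sigma_{g_n}(t_n)$ satisfies $v_0=0$.

\begin{lemma}\label{lem:shear}
For every sequence of close pairs there is $M$ such that
$\delta(g_n)\le M|c_n|$ for all large $n$.
\end{lemma}

\begin{proof}
If not, we may assume that $\delta(g_n)>0$ and $|c_n|/\delta(g_n)\to0$. Fix
$R\geq1$ and choose $\lambda_n\in\Q_q$ with
$R\le\delta(g_n)|\lambda_n|<qR$. Then $|\lambda_n|\to\infty$ and
$c_n\lambda_n\to0$. So for large $n$ the map $t\mapsto\tau$ is an isometric
bijection of the ball $\lambda_n\Z_q$, and it preserves Haar measure.

Some coordinate of $\sigma_{g_n}(\lambda_n\xi)$ has the form
$\xi(\beta+\gamma\xi)$ with $\max(|\beta|,|\gamma|)\geq R$. Each of the
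inequalities $|\xi|\le\eps$ and $|\beta+\gamma\xi|\le\eps R$ holds on a subset
of $\Z_q$ of measure at most $\eps$. Since $4\eps<1$, there is
$t_n\in\lambda_n\Z_q$ with
\[
x_nu(\tau_n)\in Z,\qquad y_nu(t_n)\in Z,\qquad
|\sigma_{g_n}(t_n)|\geq\eps^2R.
\]
Passing to a limit in \eqref{eq:shear}, we find two points $x,xu(v)\in Z$ with
$v_0=0$ and $|v|\geq\eps^2R$. By \eqref{eq:preserve}, $u(v)$ preserves $\nu$.
As $R$ is arbitrary, this contradicts Lemma~\ref{lem:support}.
\end{proof}

\subsection{Two opposite lines}
Here we use that the algebras are not isomorphic.

\begin{proposition}\label{prop:opposite}
A coupling invariant under $u(\Q_qv)$ and $u^-(\Q_qw)$, with $v,w\ne0$, is
trivial.
\end{proposition}

\begin{proof}
Suppose that $\nu$ is a non-trivial coupling with this invariance.

\smallskip
\emph{Step 1: invariance under $H$.}
By Lemma~\ref{lem:support} no coordinate of $v$ vanishes. Conjugating the
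coordinates by diagonal matrices, we may assume that $v=1$. For $c\in\Q_q$ we
have
\[
u(-t)\,u^-(-cw/t^2)\,u(t)\longrightarrow u(cw)\qquad(|t|\to\infty).
\]
So $u(\Q_qw)$ preserves $\nu$, and hence so does $u(\Q_q(w-w_0))$. By
Lemma~\ref{lem:support}, $w=w_0$ is a scalar. The two lines therefore generate
$H$. Passing to a component, we may assume that $\nu$ is $H$-ergodic. It is
then $U$-ergodic, and \S\ref{sec:setup} applies.

\smallskip
\emph{Step 2: some orbit of $HL^q$ has positive measure.}
Let $H_0=\SL_2(\Z_q)<H$. Let $\Omega'$ be the set of $x$ for which
$\{\kappa\in H_0:x\kappa\in\Omega\}$ has Haar probability greater than
$\frac12$. This set is $H_0$-invariant, and $\nu(\Omega')>0$ because
$\nu(\Omega)>\frac12$. Choose $x\in\Omega'$ in the support of
$\nu|_{\Omega'}$.

Suppose that $\nu(xHL^q)=0$. Then there are $g_n\to e$ with $g_n\notin HL^q$
and $xg_n\in\Omega'$. Multiplying $g_n$ on the right by a small element of
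$H_0$, we make it trivial in the $0$-th factor of $L_q$. For large $n$ it is
then non-scalar in another factor of $L_q$. A non-scalar matrix has at most two
eigenlines, so $(\kappa^{-1}g_n\kappa)_{21}\ne0$ for almost every
$\kappa\in H_0$. Choose such a $\kappa_n$ with $x\kappa_n\in\Omega$ and
$xg_n\kappa_n\in\Omega$. These points form a sequence of close pairs with
$c_n=0$ and $\delta(\kappa_n^{-1}g_n\kappa_n)>0$, contrary to
Lemma~\ref{lem:shear}. Hence $\nu(xHL^q)>0$.

\smallskip
\emph{Step 3: comparing two algebras.}
Write $x=\Gamma g$ and consider the $\Q$-algebra
\[
F=g_{0,q}^{-1}\,\bB_0(\Q)\,g_{0,q}\ \cap\ g_{1,q}^{-1}\,\bB_1(\Q)\,g_{1,q}
\ \subset\ \Mat_2(\Q_q).
\]
As $\bB_0\not\simeq\bB_1$, one of the two is a division algebra, and $F$ is
isomorphic to a proper subalgebra of it. So $F$ is $\Q$ or a quadratic field,
and some non-scalar $z\in\Mat_2(\Q_q)$ commutes with $F$.

If $h\in H$ and $h'\in L^q$ satisfy $xhh'=x$, then $hh'\in g^{-1}\Gamma g$, and
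so $h\in F$. Thus $xhh'\mapsto h^{-1}zh$ is a well-defined Borel map on
$xHL^q$. It carries the restriction of $\nu$ to a non-zero finite measure on
the non-scalar matrices which is invariant under conjugation by
$\SL_2(\Q_q)$. Conjugation by $a(q)$ multiplies the off-diagonal entries by
$q^{\pm2}$, so by Poincar\'e recurrence almost every matrix is diagonal. By
invariance, almost every matrix remains diagonal after conjugation by $u(1)$.
Such a matrix is scalar, which is a contradiction.
\end{proof}

\subsection{One line}
The next proposition is needed only for degenerating tori. It is not used in
Theorem~\ref{thm:elliptic} for fundamental discriminants; see
Remark~\ref{rem:fundamental}.

\begin{proposition}\label{prop:oneline}
A non-trivial coupling $\nu$ which is invariant and ergodic under $U$ is
invariant under a hyperbolic subgroup of $L_q$.
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{sec:setup}. Let $z$ lie in the support of
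$\nu|_\Omega$, and let $N_n\subset L$ be compact neighbourhoods shrinking to
$e$. The image of $\Omega\cap zN_n$ in $X_0$ has positive Haar measure. It
therefore meets its translate by $u^-(c_n)$ for some $c_n$ with
$0<|c_n|<1/n$. This gives $x_n=zh_n$ and $y_n=zh_n'$ in $\Omega$, with
$h_n,h_n'\in N_n$, such that $y_n$ and $x_nu^-(c_n)$ agree in $X_0$. Let $g_n$
be $u^-(-c_n)h_n^{-1}h_n'$ with its component in $\bB_0^1(\Aa)$ replaced by the
identity. Then $y_n=x_nu^-(c_n)g_n$, and we have a sequence of close pairs. By
Lemma~\ref{lem:shear}, $\delta(g_n)\le M|c_n|$ for large $n$.

Put $T=1/|c_n|$ and give $\Z_q$ measure $1$. The sphere $|t|=qT$ has measure
$(q-1)T$. On it $|1+c_nt|=q$, so $t\mapsto\tau$ maps it into the ball of radius
$T$ and multiplies distances by $q^{-2}$. For large $n$, the set of $t$ on the
sphere with $y_nu(t)\notin Z$ or $x_nu(\tau)\notin Z$ thus has measure at most
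$\eps qT+\eps q^2T<(q-1)T$. Choose $t_n$ on the sphere outside this set.

Now $\delta(g_n)|t_n|\le qM$, so we can pass to a limit in \eqref{eq:shear}. We
obtain two points $x$ and $x\,a(\alpha)u(v)$ of $Z$ with $|\alpha|=1/q$. By
\eqref{eq:preserve}, $a(\alpha)u(v)$ preserves $\nu$. This element is conjugate
in $L_q$ to $a(\alpha)$, so it generates a hyperbolic subgroup.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disjoint}}\label{sec:endproof}
Suppose that $\mu$ is a non-trivial $A_1A_2$-invariant coupling. By
Lemma~\ref{lem:support}, both groups have full support. Passing to a component,
we may assume that $\mu$ is $A_1A_2$-ergodic.

If $A_1$ is hyperbolic, then Propositions~\ref{prop:count}
and~\ref{prop:opposite} show that almost every $A_2$-ergodic component of $\mu$
equals $m$. So $\mu=m$, a contradiction.

Otherwise $A_1=U$ in suitable coordinates. Let $S_x$ be the stabilizer of
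$\omega^U_x$ in $L_q$. By \eqref{eq:equivariant}, $S_{xh}=S_x$ for
$h\in UA_2$. A closed subset of $L_q$ is determined by which of the countably
many compact open sets it meets. By ergodicity, $S_x$ is therefore almost
everywhere equal to one group $S$, and $S$ preserves $\mu$. As $\mu\neq m$, the
coupling $\omega_x^U$ is non-trivial for a set of $x$ of positive measure. So
$S$ contains a hyperbolic subgroup, by Proposition~\ref{prop:oneline}. Taking
this subgroup for $A_1$, we are in the case already treated.\qed

\section{Proof of Theorem \ref{thm:packets}}\label{sec:proof}

We prove (1) by induction on $s$, starting from Theorem~\ref{thm:duke}. Let
$s\geq1$, and suppose that $\mu_n=\mu_{\iota_n,g_n}$ converges to $\mu$. By
Theorem~\ref{thm:duke} no mass escapes in any factor, so $\mu$ is a probability
measure. Its projections are limits of packets with fewer factors. By
induction, its projection $\mu_I$ to a proper subproduct $[\bG_I]$ is
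$\bG_I(\Aa)^+$-invariant.

\subsection{Invariance at the split primes}\label{sec:split}
Let $q\in\{q_1,q_2\}$. Since $\bK_n\otimes\Q_q\simeq\Q_q^2$ embeds in each
$\bB_i(\Q_q)$, all the $\bB_i$ split at $q$. Put
\[
z_n=g_{n,q}^{-1}\,\iota_n(1,-1)\,g_{n,q}\in\Mat_2(\Q_q)^{s+1}.
\]
The components of $z_n$ have trace $0$ and square $1$, and $\mu_n$ is invariant
under the class of $1+tz_n$ for every $t\in\Q_q\setminus\{\pm1\}$. After
passing to a subsequence, we are in one of two cases.
\begin{itemize}
\item[--] The $z_n$ converge. In suitable coordinates every component of the
limit is $\mathrm{diag}(1,-1)$, and $\mu$ is invariant under $a(q)$.
\item[--] There are scalars $\lambda_n\to0$ with $\lambda_nz_n\to z\ne0$. Then
$z^2=0$, and $\mu$ is invariant under the unipotent line $1+\Q_qz$.
\end{itemize}
Thus $\mu$ is invariant under elementary subgroups $A_1<L_{q_1}$ and
$A_2<L_{q_2}$.

\begin{remark}\label{rem:fundamental}
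For the packets of Section~\ref{sec:CM} with $q\nmid D$, the element $(1,-1)$
lies in $\ord\otimes\Z_q$. The $z_n$ are then bounded, and only the first case
occurs.
\end{remark}

\subsection{Conditioning on the reduced norm}
The reduced norm gives continuous maps
\[
\Nr_i:[\bG_i]\longrightarrow\mathcal C=\Aa^\times/\Q^\times(\Aa^\times)^2
\simeq\widehat\Z^\times/(\widehat\Z^\times)^2 .
\]
By the Hasse--Schilling theorem \cite[\S14.7]{Voight}, a non-zero rational
number is a reduced norm from $\bB_i(\Q)$ as soon as it is one from
$\bB_i(\R)$. Hence the fibres of $\Nr=(\Nr_i)_i:[\bG]\to\mathcal C^{s+1}$ are
the $\bG(\Aa)^+$-orbits.

Disintegrate $\mu$ over $\Nr$ into measures $\mu_c$. As $A_1A_2$ preserves the
fibres, it preserves almost every $\mu_c$. The ratios $\Nr_i/\Nr_j$ are
constant on each packet, and hence $\mu$-almost everywhere. So, almost
everywhere, any one of the $\Nr_i$ determines all the others. For a proper
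non-empty $I$, the projections of the $\mu_c$ to $[\bG_I]$ therefore form the
disintegration of $\mu_I$ over $(\Nr_i)_{i\in I}$. It follows that almost all
of these projections are $\bG_I(\Aa)^+$-invariant.

Fix a $\mu_c$ with these properties and a point $[g]$ of its fibre. A rational
number which is a square at all places is a square. Hence
$\Gamma h\mapsto[hg]$ identifies the fibre with the quotient of $X$ by the
centre of $L$, a compact product of groups $\{\pm1\}$. Lift $\mu_c$ to the
measure on $X$ that is invariant under this centre. By the previous paragraph
the lift is a coupling, and it is invariant under the elementary subgroups
$gA_1g^{-1}$ and $gA_2g^{-1}$. By Theorem~\ref{thm:disjoint} it equals $m$. So
$\mu_c$ is $\bG(\Aa)^+$-invariant, and so is $\mu$. This proves (1).

\subsection{Concluding the proof}
Let $K_\rmf$ be as in (2), and let $\bar\mu$ be the average over $K_\rmf$ of a
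limit measure $\mu$. By (1), and since $\bG(\Aa)^+$ is normal, $\bar\mu$ is
invariant under the closed subgroup $K_\rmf\,\bG(\Aa)^+$. This group acts
transitively on $[\bG]$, because $\Nr$ maps $K_\rmf$ onto $\mathcal C^{s+1}$.
Hence $\bar\mu$ is the Haar probability measure. As $\mu$ and $\bar\mu$ have
the same image on $[\bG]/K_\rmf$, statement (2) follows.\qed

\end{document}
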